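\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ex}{ex}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Counting Regions and Flats of Discriminantal Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\rho$ be a representation of the uniform matroid $U_{k,n}$. The parallel translates of its hyperplane arrangement are classified by the derived arrangement $\A_{\delta\rho}$, the discriminantal arrangement of Manin and Schechtman. For every fixed $k\ge2$ and very generic $\rho$, we find asymptotic formulas, with explicit constants, for the numbers of regions and flats of $\A_{\delta\rho}$. The intersection lattice of $\A_{\delta\rho}$ is known to depend on $\rho$. We prove that the growth rate does not: for every representation over every field, the number of flats and the sum of the unsigned coefficients of the characteristic polynomial are both $((\gamma+o(1))n^k/k!)^n$, for one explicit constant $\gamma=\gamma(k)$. We also give a recurrence that determines the very generic characteristic polynomial for all $n$ and $k$.
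\end{abstract}

\section{Introduction}

We use the language of \cite{Oxley} for matroids and of \cite{OT} for hyperplane arrangements. Let $\F$ be a field and let $\rho:[n]\to\F^k$, $\rho(i)=\bm\rho_i$, represent the uniform matroid $U_{k,n}$, where $n>k$. Each $\bm g\in\F^n$ gives a parallel translate $\A_{\rho,\bm g}$ with hyperplanes
\[
\bm\rho_i\bm x=g_i,\qquad 1\le i\le n.
\]
Its {\bf type} is the family of those subsets of $[n]$ whose hyperplanes have a common point. Our aim is to count the types and, over $\mathbb R$, the connected components of the space of translates in general position.

The circuits of $U_{k,n}$ are the $(k+1)$-subsets $I$ of $[n]$. Each is the support of a linear relation $\bm c_I\in\F^n$ among the $\bm\rho_i$, unique up to a scalar. The matroid $\delta\rho$ of the vectors $\bm c_I$ is the {\bf derived matroid} \cite{OW}, and the hyperplanes $\bm c_I\bm g=0$ form the {\bf derived} or {\bf discriminantal arrangement} $\A_{\delta\rho}$. Let $L(\A_{\delta\rho})$ be its intersection lattice. We write
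\[
\chi(\A_{\delta\rho},t)=\sum_{i=0}^{n-k}(-1)^ia_i(\rho)\,t^{n-i},\qquad
R(\rho)=\sum_{i=0}^{n-k}a_i(\rho),\qquad \ell(\rho)=|L(\A_{\delta\rho})|.
\]
Chen, Fu and Wang \cite{CFW} showed that two translates have the same type exactly when they lie in the same stratum of $\A_{\delta\rho}$. So $\ell(\rho)$ is the number of types when $\F$ is infinite. Over $\mathbb R$, $R(\rho)$ is the number of regions \cite{Za}, and over $\mathbb C$ it is the total Betti number of the complement \cite{OT}.

These objects were introduced by Crapo \cite{Cr} in 1985 and by Manin and Schechtman \cite{MS} in 1989. The case $k=1$ is the braid arrangement, where $R=n!$ and $\ell$ is the Bell number. In general the lattice depends on $\rho$, as examples of Crapo and of Falk \cite{Fa} show. In 1997, Bayer and Brandt \cite{BB} conjectured a description of the lattice for a Zariski open set of representations, called {\bf very generic}, and Athanasiadis \cite{At} proved it in 1999 (Theorem \ref{Ath} below). Enumeration for $k\ge2$ has remained difficult even in this case. Koizumi, Numata and Takemura \cite{KNT,NT} expressed the characteristic polynomial through sums over intersection patterns of set systems; one of these sums has more than $10^{11}$ terms when $n-k=7$. For other representations, work has concentrated on special configurations and strata; see \cite{LS,SY}, and see \cite{SaY} for recent results on the topology. To our knowledge, even the exponential growth rate of $R(\rho)/n^{kn}$ was not known for any $k\ge2$.

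For $k\ge2$, let $\sigma$ be the unique solution in $(0,1)$ of
\[
(1-\sigma)\,e^{(k+1)\sigma}=1+k\sigma.
\]
Put $\nu=6+3\sigma^2$ if $k=2$ and $\nu=0$ if $k\ge3$, and define
\[
\gamma=\frac{e^{-k\sigma}}{1-\sigma},\qquad
T_n=\frac{\big((k+1)\sigma\big)^{k+1}e^{-k(k+\sigma)/2}}{\sqrt{2\pi\sigma n}}\;\gamma^n\Big(\frac{n^k}{k!}\Big)^{n-k-1}.
\]
For instance, $(\sigma,\gamma)\approx(0.716,\,0.841)$ for $k=2$ and $(\sigma,\gamma)\approx(0.898,\,0.665)$ for $k=3$. We can now state the main results.

\begin{theorem}[Asymptotic Formula]\label{asym}
Fix $k\ge2$ and let $\rho$ be very generic. As $n\to\infty$,
\[
R(\rho)\sim 2e^{-\nu/2}\,T_n,\qquad a_{n-k}(\rho)\sim e^{-\nu/2}\,T_n,\qquad \ell(\rho)\sim e^{-5\nu/6}\,T_n.
\]
\end{theorem}

The second theorem makes no genericity assumption beyond general position.

\begin{theorem}[Universality Theorem]\label{univ}
For each $k\ge2$ there is a constant $C$ such that every representation $\rho$ of $U_{k,n}$, over any field, satisfies
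\[
T_n\exp\Big(-C\,n^{1-\frac1{12(k+1)}}\log n\Big)\le \ell(\rho)\le R(\rho)\le C\,T_n .
\]
In particular, $\ell(\rho)$ and $R(\rho)$ are both $\big((\gamma+o(1))\,n^k/k!\big)^n$, uniformly in $\F$ and $\rho$.
\end{theorem}

Exact values in the very generic case come from the next result.

\begin{theorem}[Recurrence Formula]\label{rec}
Fix $k$. For very generic $\rho$, let $\pi_n(z)=\sum_ia_i(\rho)z^i$. Then
\[
\pi_n(z)\equiv\prod_{j=k+1}^{n-1}\pi_j(z)^{(-1)^{n-j-1}\binom nj}\pmod{z^{n-k}} .
\]
Together with $\deg\pi_n=n-k$ and $\pi_n(-1)=0$, this determines $\pi_n$. The rank generating polynomials of the lattices $L(\A_{\delta\rho})$, which are monic of degree $n-k$, satisfy the same congruence.
\end{theorem}

The proof of Theorem \ref{asym} shows that a typical flat is spanned by a hypergraph whose $2$-core has about $\sigma n$ vertices and almost exactly as many edges. The random model for this core, and the use of a first moment bound in it, come from work on XORSAT and cuckoo hashing \cite{DM,FP,FM,PS}. The edges outside the core are counted as generalized parking functions \cite{KY}. For Theorem \ref{univ} we show that almost all of these hypergraphs are close to flats of $\delta\rho$, whatever $\rho$ is. Here we borrow the pinning operation of Coja-Oghlan, Erg\"ur, Gao, Hetterich and Rolvien \cite{CEGHR}. We need our own rank estimate, since the entries of $\bm c_I$ depend on the whole set $I$ and the error must be smaller than $n/\log n$. Theorem \ref{rec} is an analogue of the multiplicative expansion of the chromatic polynomial \cite{Bi}.

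We close the introduction with the first values for $k=2$.

\begin{example}\label{exa}
Let $k=2$. Then $\pi_3=1+z$, and $\pi_4\equiv\pi_3^4 \pmod{z^2}$ gives $\pi_4=1+4z+3z^2$. Next, $\pi_5\equiv\pi_4^5\pi_3^{-10}\pmod{z^3}$ and $\pi_6\equiv\pi_5^6\pi_4^{-15}\pi_3^{20}\pmod{z^4}$ give
\[
\pi_5=1+10z+30z^2+21z^3,\qquad \pi_6=1+20z+145z^2+426z^3+300z^4 .
\]
Continuing in this way, we obtain
\[
\begin{array}{c|ccccc}
n&4&5&6&7&8\\\hline
R&8&62&892&22612&951904\\
\ell&6&32&323&6050&200119
\end{array}
\]
The value $892$ agrees with \cite{EJLM}, where a representation of $U_{2,6}$ with $888$ regions is also given. Convergence in Theorem \ref{asym} is slow: the ratio of $a_{n-2}$ to $e^{-\nu/2}T_n$ is about $50$, $16$ and $7.8$ for $n=6$, $8$ and $10$.
\end{example}

\section{Proofs of Main Results}

Fix $k\ge2$ and put $d=k+1$. Implied constants depend only on $k$ and on parameters declared to be fixed. We write {\bf whp} for ``with probability tending to $1$''.

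A {\bf hypergraph} $G$ is a set of $d$-subsets of $[n]$, called edges, and $V(G)$ is the union of its edges. Thus hypergraphs are the subsets of the ground set of $\delta\rho$, and we identify $L(\A_{\delta\rho})$ with the lattice of flats of $\delta\rho$. The relations supported on $V(G)$ form a space of dimension $|V(G)|-k$, so
\begin{equation}\label{count}
\rk_\rho(G)\le |V(G)|-k\qquad(G\neq\emptyset).
\end{equation}

\begin{theorem}[Athanasiadis \cite{At}]\label{Ath}
For $\rho$ in a nonempty Zariski open set of real representations, the flats of $\delta\rho$ are exactly the hypergraphs $\binom{S_1}d\cup\dots\cup\binom{S_p}d$, where $p\ge0$, $|S_i|\ge d$, and
\[
\Big|\bigcup_{i\in J}S_i\Big|>k+\sum_{i\in J}(|S_i|-k)\quad\text{for all }J\subseteq[p]\text{ with }|J|\ge2 .
\]
The rank of this flat is $\sum_i(|S_i|-k)$.
\end{theorem}

Denote this matroid by $D_n$; very generic means $\delta\rho=D_n$. We call the sets $S_i$ the {\bf blocks} of the flat. By the rank formula, the flat is the direct sum of the $\binom{S_i}d$. Two blocks share fewer than $k$ vertices, so two edges of the flat that share $k$ vertices lie in the same block. Hence, if $|S|\ge d$ and $\binom Sd$ is contained in the flat, then $S$ lies in exactly one block.

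Let $\beta_j$ be the number of bases of $D_j$, and let $\mu_j$ be the absolute value of its M\"obius invariant. For $G$ independent in $D_n$, put
\[
w(G)=\prod_S\frac{\mu_{|S|}}{\beta_{|S|}},\qquad w'(G)=\prod_S\frac1{\beta_{|S|}},
\]
where $S$ runs over the blocks of the closure of $G$. We shall use the broken circuit theorem \cite{OT}: for any total order on the edges, $a_i$ counts the $i$-sets that contain no broken circuit, that is, no circuit with its largest element removed.

\begin{lemma}\label{basic}
{\rm(a)} $G$ is independent in $D_n$ if and only if $|G'|\le|V(G')|-k$ for all nonempty $G'\subseteq G$. In that case each block $S$ of its closure contains exactly $|S|-k$ edges of $G$.

{\rm(b)} For $D_n$, the coefficient $a_i$ and the number of flats of rank $i$ are the sums of $w(G)$ and of $w'(G)$, respectively, over all independent $G$ with $i$ edges. Moreover $\mu_j/\beta_j\le d/\binom jk\le1$.

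{\rm(c)} For any $\rho$, the number of flats of rank $i$ is at most $a_i(\rho)$, which is at most its very generic value.
\end{lemma}

\begin{proof}
(a) Necessity follows from \eqref{count}. Conversely, if the inequalities hold, each block $S$ of the closure contains at most $|S|-k$ edges of $G$. Summing gives $|G|\le\rk G$, so equality holds throughout.

(b) By (a), the restriction of $D_n$ to $\binom Sd$ is a copy of $D_{|S|}$. So a flat has $\prod_S\beta_{|S|}$ bases and unsigned M\"obius value $\prod_S\mu_{|S|}$, which gives both sums. A basis of $D_j$ without broken circuits contains the largest edge, and any edge can be chosen as the largest. Hence $\binom jd\mu_j\le(j-k)\beta_j$.

(c) M\"obius values of flats are nonzero integers whose sign is determined by the rank. This gives the first inequality. By (a) and \eqref{count}, every circuit of $D_n$ contains a circuit of $\delta\rho$. So every broken circuit of $D_n$ contains one of $\delta\rho$, which gives the second.
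\end{proof}

We first count hypergraphs of minimum degree at least two. Let $f(z)=e^z-1-z$. The function $zf'(z)/f(z)=z+z^2/f(z)$ increases from $2$ to $\infty$ on $z>0$; let $\lambda$ be the point where it equals $d$. Substituting $\lambda=d\sigma$ turns this equation into the one defining $\sigma$. Thus $\lambda=d\sigma$ and $f(\lambda)=\lambda^2/(d-\lambda)$. Put
\[
\eta=1+k\sigma,\qquad \xi=k(1-\sigma),\qquad \kappa=\frac{d^kf(\lambda)}{\lambda^d}=\frac1{\sigma^{k-1}(1-\sigma)} .
\]
Let $Y$ have the distribution $\Prob(Y=j)=\lambda^j/(j!f(\lambda))$, $j\ge2$. Then $\E Y=d$, $\E\, Y(Y-1)=d\eta$, and the variance is $d(1-\xi)$. In particular $\xi<1$, that is, $\sigma>1-1/k$.

Let $\Omega(s,m)$ be the set of $m\times d$ arrays over an alphabet of $s$ symbols in which every symbol occurs at least twice. With independent copies $Y_i$ of $Y$,
\begin{equation}\label{omega}
|\Omega(s,m)|=(dm)!\,[z^{dm}]f(z)^s=(dm)!\,f(\lambda)^s\lambda^{-dm}\,\Prob(Y_1+\dots+Y_s=dm).
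\end{equation}
Write $\Lambda(s,m)=s^{-1/2}e^{-ks}(\kappa s^k/k!)^m$, and let $(x)_p$ denote the falling factorial.

\begin{lemma}\label{arrays}
Let $c$ be fixed, $m=s-c$ and $s\to\infty$. Then
\begin{equation}\label{cores}
\frac{|\Omega(s,m)|}{m!\,d!^m}\sim\frac{f(\lambda)^c}{\sqrt{2\pi(1-\xi)}}\,\Lambda(s,m).
\end{equation}
Take a fixed number of distinct symbols $v_1,\dots,v_b$, and disjoint sets of cells of fixed sizes $p_1,\dots,p_b$. In a uniform array from $\Omega(s,m)$, the probability that, for each $i$, all cells of the $i$th set contain $v_i$ is
\begin{equation}\label{pattern}
(1+o(1))\prod_{i=1}^b\frac{\E(Y)_{p_i}}{(ds)^{p_i}} .
\end{equation}
\end{lemma}

\begin{proof}
By the local limit theorem, the probability in \eqref{omega} is asymptotic to $(2\pi sd(1-\xi))^{-1/2}$. Stirling's formula gives $(dm)!/(m!\,d!^m)\sim\sqrt d\,e^{-ks}(d^ks^k/k!)^m$, and \eqref{cores} follows. With $p=\sum p_i$, the number of arrays having the prescribed entries is
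\[
(dm-p)!\,[z^{dm-p}]\,f(z)^{s-b}\prod_if^{(p_i)}(z).
\]
Evaluate this as in \eqref{omega}. Changing $b$ of the summands does not affect the local limit, and $\lambda^{p_i}f^{(p_i)}(\lambda)/f(\lambda)=\E(Y)_{p_i}$. This proves \eqref{pattern}.
\end{proof}

The next lemma is the main estimate. It will show that a random core which is only one edge short of a basis is still independent.

\begin{lemma}\label{expand}
Whp a uniform array in $\Omega(s,s-d)$ has no set of $j\ge2k^2+4$ rows in which exactly $j+k$ symbols occur, each at least twice.
\end{lemma}

\begin{proof}
Put $m=s-d$, $q=k-1$, $t=j+k$ and $i=s-t$, so that $m-j=i-1$. Let $E_j$ be the expected number of such sets of $j$ rows. The other $i-1$ rows must contain each of the other $i$ symbols at least twice, so
\[
E_j=\binom mj\binom st\frac{|\Omega(t,j)|}{|\Omega(s,m)|}\,(d(i-1))!\,[z^{d(i-1)}]f(z)^ie^{tz}.
\]
Let $g(z)=\log f(z)-d\log z$. By \eqref{omega} and the local limit theorem, for every $z>0$,
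\begin{equation}\label{Ej}
E_j=O(1)\sqrt{\frac st}\;\frac{\binom mj\binom st}{\binom{dm}{dj}}\Big(\frac z\lambda\Big)^d\exp\big(i(g(z)-g(\lambda))+tz\big).
\end{equation}

We now choose $z$. The function
\[
h(z)=\log\frac{2f(z)}{z^2}=\log\int_0^12(1-x)e^{zx}\,dx
\]
is strictly convex, with $h(0)=0$ and $\frac13\le h'<1$ on $z\ge0$. Also $g=h-q\log z-\log2$. For $u\ge0$, the function $g(z)+uz$ has its minimum at the solution $z(u)$ of $q/z=u+h'(z)$. This solution decreases in $u$, and $z(0)=\lambda$. Define
\[
\psi(u)=q\big((1+u)\log(1+u)-u\log u\big)-\min_{z>0}\big(g(z)-g(\lambda)+uz\big).
\]
In \eqref{Ej} take $z=z(t/i)$, which is at most $3qi/s$. We have
\[
\binom{dm}{dj}\ge\binom mj^d,\qquad \binom mj=\binom st\frac{i\,(t)_k}{(s)_d},\qquad \frac{s^s}{t^ti^i}=O\big(\min(t,i)^{1/2}\big)\binom st .
\]
It follows that
\begin{equation}\label{Ej2}
E_j=O(1)\,\frac is\Big(\frac st\Big)^{k^2+1}\min(t,i)^{q/2}\,e^{-i\psi(t/i)} .
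\end{equation}

We claim that $\inf_{u\ge\varepsilon}\psi(u)>0$ for each $\varepsilon>0$. The derivative $\psi'(u)=q\log(1+1/u)-z(u)$ has the sign of
\[
h'(z(u))-\Big(\frac1{\log(1+1/u)}-u\Big).
\]
The first term is positive and strictly decreasing. The bracket increases from $0$, because $u(u+1)\log^2(1+1/u)\le1$ by the inequality between the geometric and logarithmic means. So $\psi$ starts at $\psi(0)=0$, increases at first, and changes direction at most once. It therefore suffices to show that its limit at infinity is positive. Since $uz(u)\to q$, this limit is
\[
q\log q+h(\lambda)-q\log\lambda=\log\frac{2q^q}{\lambda^q(d-\lambda)} .
\]
The decreasing function $z^2/f(z)$ is less than $1$, $\frac12$, $\frac14$ at $z=2$, $\frac72$, $\frac{19}4$, respectively. Thus $d-\lambda<1$ for $d=3$, $d-\lambda<\frac12$ for $d=4$, and $d-\lambda<\frac14$ for $d\ge5$. In these three cases we get
\[
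\lambda(3-\lambda)<2,\qquad \lambda^2(4-\lambda)<8,\qquad \lambda^q(d-\lambda)<\tfrac14(q+2)^q<\tfrac14e^2q^q<2q^q .
\]
The claim follows.

Fix $\varepsilon=e^{-2\lambda}$. By the claim, the terms \eqref{Ej2} with $t\ge\varepsilon s$ have sum $O(s^{-1})\sum_ii^{1+q/2}e^{-ci}=O(s^{-1})$ for some $c>0$. If $t<\varepsilon s$, then using $z=\lambda$ in the definition of $\psi$ gives
\[
i\psi(t/i)\ge t\log(s/t)-\lambda t\ge\tfrac t2\log(s/t).
\]
As $t\ge2k^2+4$, we obtain $E_j=O(s^{-1}t^{1+q/2}\varepsilon^{t/2})$. These terms also have sum $O(s^{-1})$.
\end{proof}

Now consider an arbitrary hypergraph $G$. As long as some vertex $v$ lies in exactly one remaining edge, delete that edge and record it as $\{v\}\cup A_v$. What remains is the {\bf core} of $G$, its largest subhypergraph without vertices of degree one. Let $U$ be the set of vertices $v$ for which no $A_v$ was recorded. The core lies in $U$, and the digraph on $[n]\setminus U$ with arcs $v\to v'$ for $v'\in A_v$ is acyclic. Call any family of $k$-sets $A_v\subseteq[n]\setminus\{v\}$, $v\notin U$, with this acyclicity property an {\bf attachment} to $U$. Let $P(s,n)$ be the number of attachments when $|U|=s$. Clearly $P(s,n)\le(n^k/k!)^{n-s}$.

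Let $\mathcal S$ be the set of integers $s$ with $|s-\sigma n|\le n^{3/5}$.

\begin{lemma}\label{sum}
Fix an integer $c\ge d$. Then
\begin{equation}\label{near}
\sum_{s\in\mathcal S}\binom ns\Lambda(s,s-c)\Big(\frac{n^k}{k!}\Big)^{n-s}\sim\frac{(\kappa\sigma^k)^{-c}}{\sqrt{\sigma(1-\xi)n}}\;\gamma^n\Big(\frac{n^k}{k!}\Big)^{n-c},
\end{equation}
and for every fixed $K$,
\begin{equation}\label{far}
\sum_{c\le s\le n,\ s\notin\mathcal S}\binom ns\Lambda(s,s-c)P(s,n)=O(n^{-K}T_n).
\end{equation}
\end{lemma}

\begin{proof}
Let
\[
\varphi(x)=(k-1)x\log x-(1-x)\log(1-x)+x\log\kappa-kx .
\]
Then $\varphi'(x)=\log(\kappa x^{k-1}(1-x))$ and $\varphi(x)-x\varphi'(x)=-kx-\log(1-x)$. Put $x_0=1-1/k<\sigma$. Since $x^{k-1}(1-x)$ decreases on $[x_0,1]$, we have $\varphi'>0$ on $[x_0,\sigma)$ and $\varphi'<0$ on $(\sigma,1)$. Moreover,
\[
\varphi(\sigma)=\log\gamma,\qquad \varphi''(\sigma)=-\frac{1-\xi}{\sigma(1-\sigma)} .
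\]
By Stirling's formula, uniformly for $s\in\mathcal S$, the summand in \eqref{near} is asymptotic to
\[
\frac{(\kappa\sigma^k)^{-c}\,e^{n\varphi(s/n)}}{\sqrt{\sigma n}\sqrt{2\pi n\sigma(1-\sigma)}}\Big(\frac{n^k}{k!}\Big)^{n-c}.
\]
Summing the resulting Gaussian gives \eqref{near}. For $s\ge x_0n$, the summand in \eqref{far} is at most $n^{O(1)}(n^k/k!)^ne^{n\varphi(s/n)}$, which suffices when $s\notin\mathcal S$.

For $s<x_0n$ we need a better bound on $P(s,n)$. Given an attachment, put $U_s=U$. For $s\le i<n$, let $V_i=\{v\notin U:A_v\subseteq U_i\}$, and form $U_{i+1}$ by adding to $U_i$ the least element of $V_i\setminus U_i$. This element exists by acyclicity. Let $b_i=|V_i\setminus V_{i-1}|$, where $V_{s-1}=\emptyset$. The partial sums of the numbers $b_i-1$ are nonnegative, and their total is $0$. At most $(n-s)!\prod_i\Delta_i^{b_i}/b_i!$ attachments give the same sequence $(b_i)$, where $\Delta_s=\binom sk$ and $\Delta_i=\binom{i-1}{k-1}$ for $i>s$. For any $y_s\ge\dots\ge y_{n-1}>0$, summation by parts gives $\prod_iy_i^{b_i-1}\ge1$. Hence
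\[
P(s,n)\le(n-s)!\prod_{i=s}^{n-1}y_i^{-1}e^{y_i\Delta_i}.
\]
Take $n_0=\lceil s/x_0\rceil\le n$ and $y_i=(k-1)!/\max(i,n_0)^{k-1}$. Then $\sum_{i<n_0}y_i\Delta_i\le n_0/k\le n_0-s$, and $y_i\Delta_i\le1$ for $i\ge n_0$. Also $\prod_i\max(i,n_0)\le n!\,e^{n_0}n_0^{-s}$. Therefore
\[
\binom ns\Lambda(s,s-c)P(s,n)=O(1)\,n!^k\Big(\frac{ek}{k!}\Big)^ne^{s\varphi'(x_0)}\le n^{O(1)}\Big(\frac{n^k}{k!}\Big)^ne^{n\varphi(x_0)} .
\]
The last step uses $\varphi'(x_0)>0$ and $\varphi(x_0)-x_0\varphi'(x_0)=1-k+\log k$. Since $\varphi(x_0)<\varphi(\sigma)$, the proof is complete.
\end{proof}

For $U\subseteq[n]$ with $s=|U|\in\mathcal S$, let $\G_U$ be the set of hypergraphs with $n-d$ edges whose core has vertex set $U$ and $s-d$ edges. Let $\G$ be the disjoint union of these sets. A member of $\G_U$ is the same thing as such a core together with an attachment to $U$. Indeed, attached edges can be deleted in an acyclic order. Also, two different assignments of the same edges to the vertices outside $U$ would differ by a permutation, and a nontrivial cycle of it would be a directed cycle.

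We generate $\G_U$ by a random array $\omega$. Its $s-d$ {\bf inner} rows form a uniform element of $\Omega(s,s-d)$ on the alphabet $U$. For each $v\notin U$ it has an {\bf outer} row, which consists of the {\bf head} $v$ and $k$ {\bf tail} cells with independent uniform entries in $[n]$. Call $\omega$ {\bf proper} if the entry sets of its rows are distinct $d$-sets and the tails form an attachment. Conditional on this event, the rows form a uniform member of $\G_U$, and
\begin{equation}\label{GU}
|\G_U|=\frac{|\Omega(s,s-d)|}{(s-d)!\,d!^{s-d}}\Big(\frac{n^k}{k!}\Big)^{n-s}\Prob(\omega\text{ is proper}).
\end{equation}
All limits below are uniform in $U$.

\begin{lemma}\label{poisson}
{\rm(a)} $\Prob(\omega\text{ is proper})\to(1-\xi)e^{-k(k+\sigma)/2}$, and $|\G|\sim T_n$.

{\rm(b)} Whp a uniform $G\in\G_U$ is independent in $D_n$, and all blocks of its closure have size $d$, except that for $k=2$ there may be blocks of size $4$. Their number converges in distribution to a Poisson variable of mean $\nu$.
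\end{lemma}

\begin{proof}
Let $\Gamma$ be the bipartite multigraph whose nodes are the rows and the vertices, with one link for each cell, joining its row to its entry. By \eqref{pattern}, the expected number of copies in $\Gamma$ of a fixed graph is $O(n^{\#\text{nodes}-\#\text{links}})$. A link given by a head is deterministic, but it also determines its row, so it obeys the same count. Two given cells have equal entries with probability asymptotic to $\eta/(d\sigma n)$ if both are inner. The probability is $1/n$ if at least one is a tail cell, and $0$ otherwise.

Let $Z_1$ count the pairs of cells in the same row with equal entries. For $l\ge2$, let $Z_l$ count the directed $l$-cycles of the digraph on $[n]\setminus U$ whose arcs are given by the tail cells. Then
\[
\E Z_1\to\binom d2\Big(\frac\eta d+1-\sigma\Big),\qquad \E Z_l\to\frac{\xi^l}l,\qquad \E Z_l\le\Big(\frac{k(n-s)}n\Big)^l .
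\]
For $k=2$, let $Z$ count the $4$-cycles of $\Gamma$ that do not come from directed $2$-cycles. Such a cycle matches two cells of one row with two cells of another. There are $18$ possible matchings for two inner rows, $6$ for an inner and an outer row, and $10$ for two outer rows, where the heads cannot both be used. Thus
\[
\E Z\to18\cdot\frac{\sigma^2}2\Big(\frac\eta{3\sigma}\Big)^2+6\sigma(1-\sigma)+10\cdot\frac{(1-\sigma)^2}2=6+3\sigma^2=\nu .
\]

These variables count different kinds of cycles in $\Gamma$. Consider a joint factorial moment of finitely many of them. By \eqref{pattern} and the independence of the tail cells, tuples of node-disjoint cycles contribute the corresponding product of the limiting means, up to $o(1)$. The union of any other tuple of distinct cycles has more links than nodes, so the other tuples contribute $O(1/n)$. Hence the variables converge jointly to independent Poisson variables.

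For fixed $j$ and $t$, the expected number of sets of $j$ rows with $t$ distinct entries is $O(n^{t-kj})$. In particular, whp no two rows have the same entry set. Since $\xi<1$, the bound on $\E Z_l$ makes long directed cycles negligible. So the probability that $\omega$ is proper tends to
\[
\exp\Big(-\frac{k\eta}2-\binom d2(1-\sigma)-\sum_{l\ge2}\frac{\xi^l}l\Big)=(1-\xi)e^{-k(k+\sigma)/2}.
\]
Combining \eqref{cores}, \eqref{near} and \eqref{GU}, with $c=d$ and $f(\lambda)/(\kappa\sigma^k)=d\sigma$, gives $|\G|\sim T_n$. This proves (a). It also shows that properties holding whp for $\omega$ hold whp in $\G_U$.

Call a set of $j$ edges {\bf tight} if it covers at most $j+k$ vertices. Put $j_0=3$ if $k=2$ and $j_0=2$ otherwise. We claim that whp $G$ has no tight set of size at least $j_0$. For each fixed $j\ge j_0$, the expected number of size $j$ is $O(n^{k-(k-1)j})=o(1)$. So consider a smallest tight set of size at least $j_0$, and suppose its size $j$ is at least $2k^2+4$. After deleting any one edge, it still covers at least $j+k$ vertices. Thus it covers exactly $j+k$ vertices, each at least twice, and it lies in the core. Lemma \ref{expand} excludes this whp, proving the claim.

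By the claim and Lemma \ref{basic}(a), $G$ is independent. The $|S|-k$ edges in a block $S$ form a tight set, so $|S|-k<j_0$. For $k=2$, the blocks of size $4$ correspond to the pairs of edges sharing two vertices. Their number is $Z$, which is asymptotically independent of the event that $\omega$ is proper.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asym}]
Put $r=n-k$. Let $j\in\{1,2\}$, and let $G$ be independent in $D_n$ with $r-j$ edges. Decompose $G$ into its core and an attachment to a set $U$ of size $s$. The core has $s-k-j$ edges. Let $b$ be the number of vertices of $U$ that it does not cover. If the core is empty, then $b=s=k+j$. Otherwise Lemma \ref{basic}(a) gives $b\le j$. By \eqref{cores}, the number of such $G$ with given $s$ and $b$ is
\[
O(n^b)\binom ns\Lambda(s,s-k-j)P(s,n).
\]
By Lemma \ref{sum}, the values $s\notin\mathcal S$ are negligible, and those in $\mathcal S$ give $O(n^{b-k(j-1)}T_n)$ hypergraphs.

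Suppose $s\in\mathcal S$ and $b=j$. Then the core spans all $d$-subsets of its vertex set, so the closure of $G$ has a block of size at least $s-j$. Lemma \ref{basic}(b) gives $w(G)=O(n^{-k})$. As $w'\le w\le1$ in every case, each pair $(j,b)\ne(1,0)$ contributes $O(n^{1-k}T_n)$ to the sums in Lemma \ref{basic}(b). In particular $a_{r-2}=o(T_n)$.

The pair $(j,b)=(1,0)$ gives the independent members of $\G$. If $k\ge3$, Lemma \ref{poisson} shows that $w=w'=1$ for almost all members. If $k=2$, then $D_4\cong U_{2,4}$ has $\mu_4=3$ and $\beta_4=6$. So whp $w=2^{-Z}$ and $w'=6^{-Z}$, where $Z$ is asymptotically Poisson of mean $\nu$. In both cases,
\[
a_{r-1}\sim e^{-\nu/2}T_n,\qquad \#\{\text{flats of rank }r-1\}\sim e^{-5\nu/6}T_n .
\]

By Huh's theorem \cite{Hu}, the positive sequence $a_0,\dots,a_r$ is log-concave for every matroid representable in characteristic zero. Hence $a_{r-1-i}\le a_{r-1}(a_{r-2}/a_{r-1})^i$, and $\sum_{i\le r-2}a_i=o(T_n)$. Now $\chi(\A_{\delta\rho},1)=0$ gives $a_r\sim a_{r-1}$, and so $R(\rho)\sim2a_{r-1}$. By Lemma \ref{basic}(c), there are only $o(T_n)$ flats of rank other than $r-1$.
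\end{proof}

We turn to an arbitrary representation $\rho$. Let $\bm u_v$ be the unit vectors of $\F^n$. For a subspace $W$ of $\F^n$, let $\Fr(W)=\{v:\bm u_v\in W\}$ be its set of {\bf frozen} vertices. Call an edge $I$ {\bf exceptional} for $W$ if $I\not\subseteq\Fr(W+\F\bm c_I)$ and, in addition,
\[
\bm c_I\in W\qquad\text{or}\qquad \Fr(W+\F\bm c_I)\ne\Fr(W).
\]
Let $\ex(W)$ be the probability that $d$ independent uniform vertices are distinct and form an exceptional edge.

\begin{lemma}\label{pin}
Let $W$ be any subspace, and let $v_1,v_2,\dots$ be independent uniform vertices. Put $W_i=W+\langle\bm u_{v_1},\dots,\bm u_{v_i}\rangle$. If $\theta$ is chosen independently and uniformly from $\{0,\dots,\Theta-1\}$, then $\E\ex(W_\theta)=O(n^{2/3}/\Theta)$.
\end{lemma}

\begin{proof}
Let $l=\max(d,\lceil n^{1/3}\rceil)$, $Q=\{\theta+1,\dots,\theta+l\}$ and $F=\Fr(W_{\theta+l})\setminus\Fr(W_\theta)$. Since the sets $\Fr(W_i)$ increase, a vertex belongs to $F$ for at most $l$ values of $\theta$. Thus $\E|F|\le nl/\Theta$.

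Let $\mathcal E$ be the event that the family of vectors $\bm u_{v_i}$, with $i\in Q$ and $v_i\notin\Fr(W_\theta)$, is linearly independent modulo $W_\theta$. If $\mathcal E$ fails, then $v_i\in\Fr(W_{i-1})\setminus\Fr(W_\theta)$ for some $i\in Q$. This has probability at most $l\,\E|F|/n\le l^2/\Theta$.

Assume $\mathcal E$, and let $J$ be a $d$-subset of $Q$ such that $I=\{v_i:i\in J\}$ is an exceptional edge for $W_\theta$. Put $J'=\{i\in J:v_i\notin\Fr(W_\theta)\}$. Modulo $W_\theta$, the vector $\bm c_I$ is a combination of the $\bm u_{v_i}$, $i\in J'$, with all coefficients nonzero. Since $I\not\subseteq\Fr(W_\theta+\F\bm c_I)$, we have $|J'|\ge2$. By $\mathcal E$, $\bm c_I\notin W_\theta$. So adding $\bm c_I$ freezes a new vertex $v$, and $\bm u_v$ is a nonzero multiple of $\bm c_I$ modulo $W_\theta$. It follows that $v\in F$, and by $\mathcal E$ the vertex $v$ determines $J'$. Hence there are at most $|F|\binom{l-2}{d-2}$ such sets $J$. A uniform $d$-subset of $Q$ is such a set with probability $\E\ex(W_\theta)$, so
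\[
\E\ex(W_\theta)\le\frac{l^2}\Theta+\frac{d(d-1)}{l(l-1)}\cdot\frac{nl}\Theta=O(n^{2/3}/\Theta).\qedhere
\]
\end{proof}

Put $N=\lceil n^{1-1/(12d)}\rceil$. Call a set of $j$ edges {\bf dense} if it covers at most $d(j+1)/2$ vertices.

\begin{lemma}\label{rank}
Whp, uniformly in $\F$ and $\rho$, a uniform $G\in\G_U$ has the following properties.

{\rm(a)} $\rk_\rho(G)\ge|G|-3N$.

{\rm(b)} $G$ has at most $n^{2/3}$ dense subsets of size $2$ or $3$, and none of size between $4$ and $\sqrt n$.
\end{lemma}

\begin{proof}
We estimate probabilities for the unconditioned array $\omega$. The multiplicities of the symbols in the inner rows are independent copies of $Y$, conditioned on an event of probability of order $n^{-1/2}$. So the event $\mathcal M$ that all of them are at most $\log n$ holds whp.

(a) For a row $x$, let $\bm c_x=\bm c_I$ if its entries form an edge $I$, and let $\bm c_x=0$ otherwise. Let $K$ consist of all inner rows but the last $N$. Independently of $\omega$, choose $\theta$ and $v_1,\dots,v_\theta$ as in Lemma \ref{pin}, with $\Theta=\lceil n^{5/6}\rceil\le N$. Let $W$ be spanned by $\bm u_{v_1},\dots,\bm u_{v_\theta}$ and the $\bm c_x$, $x\in K$. Let $W^x$ be the same span with the row $x$ omitted. Call $x\in K$ {\bf bad} if its entries form an exceptional edge for $W^x$.

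Condition on $\theta$, the $v_i$, the rows in $K\setminus\{x\}$, and the multiset of the remaining $d(N+1)$ inner entries. These data determine $W^x$ and whether $\mathcal M$ holds. The row $x$ is then a uniform sample without replacement from the multiset. On $\mathcal M$, it equals any given $d$-tuple with probability at most $(\log n/N)^d$. By Lemma \ref{pin},
\[
\Prob(x\text{ is bad and }\mathcal M\text{ holds})\le\Big(\frac{n\log n}N\Big)^d\,\E\ex(W^x)=O(n^{-1/12}\log^dn).
\]
By Markov's inequality, whp there are at most $N$ bad rows.

Suppose this holds, $\omega$ is proper, and its hypergraph $G$ is independent in $D_n$. Let $F=\Fr(W)$. By Lemma \ref{basic}(a), at most $|F|$ rows lie inside $F$. If $x\in K$ is neither inside $F$ nor bad, then $\bm c_x\notin W^x$ and $\Fr(W^x)=F$. So $W^x$ contains $\F^F$ and the vectors of all other rows of $K$, but not $\bm c_x$. The vectors of these rows $x$ are therefore independent modulo $\F^F$, and
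\[
\dim W\ge|F|+(|K|-|F|-N)=s-d-2N .
\]
Removing the $\theta$ unit vectors shows that the inner rows have rank at least $s-d-3N$. Now add the outer rows, placing the row of $v$ after those of the vertices in $A_v\setminus U$. Each head is a new coordinate, so each outer row raises the rank by one. In view of Lemma \ref{poisson}, this proves (a).

(b) Condition on the multiplicities and assume $\mathcal M$. Fix $j$ rows, where $2\le j\le\sqrt n$. Reveal their heads, then their inner cells, and then their tail cells. Each cell repeats an earlier entry with conditional probability $O(j\log n/n)$. A dense set needs at least $d(j-1)/2\ge3(j-1)/2$ repetitions. So the expected number of dense sets of size $j$ is at most
\[
\Big(\frac{en}j\Big)^j2^{dj}\,\Big(O\Big(\frac{j\log n}n\Big)\Big)^{3(j-1)/2}\le\big(O(\log n)\big)^{2j}\Big(\frac jn\Big)^{(j-3)/2}.
\]
This is $O(\sqrt n\log^4n)$ for $j=2,3$, and its sum over $4\le j\le\sqrt n$ is $o(1)$. Markov's inequality gives (b).
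\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
The two upper bounds follow from Lemma \ref{basic}(c) and Theorem \ref{asym}. For the lower bound we may assume that $n$ is large. By Lemmas \ref{poisson} and \ref{rank}, at least $T_n/2$ members $G$ of $\G$ have both properties in Lemma \ref{rank}. We show that each differs from some flat of $\delta\rho$ in at most $5N$ edges.

Let $B$ be a basis of $G$ in $\delta\rho$. For $I\in\cl(B)\setminus B$, let $J_I\subseteq B$ be the unique set such that $J_I\cup\{I\}$ is a circuit. No vertex is covered exactly once by a circuit, since its coordinate must cancel in the linear relation. Hence $I\subseteq V(J_I)$, $|J_I|\ge2$, and $J_I$ is dense. By Lemma \ref{rank}(b), all but $O(n^{2/3})$ of these edges $I$ have $|J_I|>\sqrt n$.

A random $N$-subset of $B$ misses a given subset of size greater than $\sqrt n$ with probability at most $e^{-N/\sqrt n}=o(n^{-d})$. So we can delete $N$ edges from $B$ to obtain a set $B'$ that contains none of the large sets $J_I$. An edge $I\in\cl(B')\setminus B'$ lies outside $B$ and satisfies $J_I\subseteq B'$. Thus the flat $X=\cl(B')$ has
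\[
|X\setminus G|=O(n^{2/3})\le N,\qquad |G\setminus X|\le4N .
\]
At most $n^{5dN}$ hypergraphs differ from a given flat in at most $5N$ edges. Therefore $\ell(\rho)\ge\frac12T_n\,n^{-5dN}$.
\end{proof}

The recurrence uses only the decomposition of flats into blocks.

\begin{proof}[Proof of Theorem \ref{rec}]
Work in $\mathbb Q[[x_d,\dots,x_n]]$, and give $x_j$ the weight $j-k$. For $d\le j\le n$, put
\[
\Phi_j(\bm x)=\sum_X\ \prod_{S\text{ a block of }X}x_{|S|},
\]
where $X$ runs over the flats of $D_j$. To a family of subsets of $[j]$, each of size at least $d$, assign the monomial $\prod_Sx_{|S|}$ and the flat spanned by $\bigcup_S\binom Sd$. The rank of the flat is at most the weight of the monomial. Let $y_j$ be the sum of the monomials of the families that span all of $D_j$. Then every term of $y_j$ has weight at least $j-k$, and every term of $y_j-x_j$ has ordinary degree at least two.

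A flat $X$ is the direct sum of its blocks. So a family spans $X$ exactly when each member lies in a block and the members within each block $S$ span $\binom Sd$. Grouping all families by the flat they span gives
\[
\Phi_j(\bm y)=\prod_{i=d}^j(1+x_i)^{\binom ji},\qquad\text{whence}\qquad\prod_{j=d}^n\Phi_j(\bm y)^{(-1)^{n-j}\binom nj}=1+x_n .
\]
Let $\mathfrak a$ be the ideal of series whose terms all have weight at least $n-k$; it contains $x_n$. The substitution $x_j\mapsto y_j$ is an automorphism that maps $\mathfrak a$ into itself. It induces a surjective, hence injective, endomorphism of the finite-dimensional quotient by $\mathfrak a$. Consequently,
\begin{equation}\label{master}
\prod_{j=d}^n\Phi_j(\bm x)^{(-1)^{n-j}\binom nj}\equiv1\pmod{\mathfrak a}.
\end{equation}
The substitution $x_j=\mu_jz^{j-k}$ turns each $\Phi_j$ into $\pi_j(z)$, and $x_j=z^{j-k}$ turns it into the rank generating polynomial.
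\end{proof}

\section{Applications}

Let $\rho$ be very generic and $\F$ infinite. By \cite{CFW}, all translates in the stratum of a flat $X$ have the same characteristic polynomial $\chi(X,t)$. The blocks of $X$ index the hyperplanes through the points of multiplicity greater than $k$. A point of multiplicity $j$ has unsigned M\"obius value $\binom jk-\binom{j-1}k$, so
\[
\chi(X,t)=\sum_{i=0}^k(-1)^i\binom nit^{k-i}-(-1)^k\sum_{S\text{ a block of }X}\binom{|S|-1}k .
\]
The proof of Theorem \ref{asym} shows that a uniform flat is, up to $o(1)$ in total variation, the closure of an independent member of $\G$ chosen with weight $w'$. Weighting a Poisson variable $Z$ of mean $\nu$ by $6^{-Z}$ gives a Poisson variable of mean $\nu/6$. This yields the limit law of $\chi(X,t)$.

\begin{corollary}
Choose a type of parallel translate uniformly at random, and let $n\to\infty$. If $k\ge3$, then whp it has exactly $n-k-1$ points of multiplicity $k+1$ and none of higher multiplicity, and
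\[
\chi(X,t)=\sum_{i=0}^k(-1)^i\binom nit^{k-i}-(-1)^k(n-k-1).
\]
If $k=2$, then its number $Z$ of quadruple points converges in distribution to a Poisson variable of mean $1+\sigma^2/2$, and whp
\[
\chi(X,t)=t^2-nt+\binom n2-(n-3)-Z .
\]
\end{corollary}

Next let $\F=\mathbb R$. The regions of $\A_{\delta\rho}$ correspond to the vertices of the fiber zonotope, that is, to the regular fine tilings of the zonotope generated by $\bm\rho_1,\dots,\bm\rho_n$; see \cite{BS,BB}. Theorem \ref{univ} therefore has the following consequence.

\begin{corollary}
Fix $k\ge2$. Every zonotope in $\mathbb R^k$ with $n$ generators in general position has $\big((\gamma+o(1))n^k/k!\big)^n$ regular fine zonotopal tilings. In particular, for any $n$ distinct slopes, the space of simple line arrangements with these slopes has $(0.4207\ldots+o(1))^n\,n^{2n}$ connected components.
\end{corollary}

Finally, consider the affine hyperplanes spanned by $n$ generic points of $\mathbb R^{n-k-1}$. Their intersection semi-lattice is the lattice of flats of $D_n$ with its top element removed \cite{Fa,KNT}. So they divide the space into $\pi_n(1)-a_{n-k}$ regions. Theorem \ref{rec} determines this number in every dimension, and for fixed $k\ge2$ Theorem \ref{asym} gives
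\[
\pi_n(1)-a_{n-k}\sim e^{-\nu/2}\,T_n .
\]

\end{document}
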